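\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\Pol}{{\cal P}}
\newcommand{\mx}{m_\chi}
\newcommand{\Li}{{\rm Li}_2}

\begin{document}

\begin{center}
{\LARGE\bf Top Polarization in Sbottom Decays\\[3mm] at Next-to-Leading Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We compute in closed form the ${\cal O}(\alpha_s)$ correction to the polarization of top quarks from $\tilde b\to t\tilde\chi^-$ and $\tilde t\to t\tilde\chi^0$, for arbitrary masses and chiral couplings. It is governed by two functions of the masses. We prove that, for given short-distance couplings, gluon exchange and emission shift the polarization in the squark rest frame by less than $2\alpha_s/3\pi\simeq0.023$, and that this constant is optimal. The values $\pm1$ allowed at tree level become inaccessible, and we determine the new endpoints. We also derive the top energy spectrum for each helicity and the next-to-leading order polarization in an arbitrary frame. Unlike the polarization, the mean energy of the decay lepton receives a logarithmically enhanced correction. For a 1.5~TeV sbottom this can mimic a change of almost $0.2$ in the polarization.
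\end{abstract}

\section{Introduction}

If a third-generation squark is found at the LHC, its production rate will say little about its chiral nature, because the production is a QCD process. That information is carried by the spin of the top quark in its decay. The top polarization has therefore been studied as a probe of squark and electroweak-ino mixing, and as a factor in the reach of searches~\cite{Boos,Gajdosik,Shelton,Perelstein,Berger,BGHN}.

For the decay
$$\tilde b\to t\tilde\chi^-,$$
B\'elanger, Godbole, Kraml and Kulkarni~\cite{BGKK} showed that the polarization can take any value between $-1$ and $+1$, and that for a wino it does not depend on the sbottom mixing. They also studied the net polarization in the laboratory and its imprint on the decay lepton. The dilution caused by the squark boost, discussed in~\cite{Shelton}, was later obtained in closed form by Arunprasath, Godbole and Singh~\cite{AGS}. All these results hold at tree level.

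At next-to-leading order (NLO), the SUSY-QCD corrections to the spin-summed widths are known~\cite{Kraml,Djouadi,Beenakker}, and can reach 40\%. Gluon radiation in the decays of light-flavour squarks, and its effect on the polarization of the \emph{electroweak-ino}, was treated in~\cite{Horsky}. Closest to our subject is the work of Boughezal and Schulze~\cite{BS}. They included the NLO matrix elements for stop production and decay, with spin correlations, in a numerical program and presented distributions at selected parameter points. Analytic NLO polarizations exist for other processes, such as $e^+e^-\to t\bar t$~\cite{KPT}. To our knowledge, neither an NLO formula for the top polarization in squark decays nor a bound on the correction has been given.

In this paper we provide both. The polarization in the squark rest frame is
\begin{equation}
 \Pol_t=\Pol_0\,\big[1-a_s(\Phi+\tau\Psi)\big]+{\cal O}(\alpha_s^2),\qquad
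 a_s=\frac{\alpha_sC_F}{2\pi}=\frac{2\alpha_s}{3\pi}.
 \label{main}
\end{equation}
Here $\Pol_0$ is the expression of~\cite{BGKK} and $\tau$ is a second combination of the couplings. Both are evaluated with short-distance couplings, which contain the known gluino loops and counterterms. The functions $\Phi$ and $\Psi$ depend only on the three masses, and we give them explicitly. We then prove two statements for every mass spectrum. First, the accessible range at NLO is $|\Pol_t|\le1-a_s\Phi$, with $0<\Phi<1$. Second, $|\Pol_t-\Pol_0|<a_s$, and no smaller constant is possible.

Section~2 fixes the notation. Section~3 contains the derivation of eq.~(\ref{main}) and of the bounds. The decay kinematics are discussed in Section~4 and the boost to the laboratory in Section~5. Section~6 gives numerical values and Section~7 our conclusions. The integrals are evaluated in the Appendix.

\section{Notation and conventions}

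\subsection{Couplings}

As in~\cite{BGKK}, the interaction is
\begin{equation}
 {\cal L}=g\,\bar t\,(l\,P_R+k\,P_L)\,\tilde\chi^+\,\tilde b+{\rm h.c.}
\end{equation}
At tree level, for $\tilde b_i\to t\tilde\chi_j^-$,
\begin{equation}
 l=-U_{j1}R^{\tilde b}_{i1}+h_bU_{j2}R^{\tilde b}_{i2},\qquad k=h_tV_{j2}R^{\tilde b}_{i1},
\end{equation}
where $R^{\tilde q}$, $U$ and $V$ are the squark and chargino mixing matrices and $h_{t,b}$ the Yukawa couplings in units of $g$. We allow $k$ and $l$ to be arbitrary complex numbers, so the results also apply to $\tilde t\to t\tilde\chi^0$. We write
\begin{equation}
 c_\pm=|k|^2\pm|l|^2,\qquad c_0=2\,{\rm Re}(kl^*).
\end{equation}

The two chiral structures are the only ones possible for the on-shell two-body amplitude, so every loop correction is a shift of $k$ and $l$. We treat explicitly the gluon vertex graph, the gluonic wave-function factors and real gluon emission. All other corrections are understood to be included in $k$ and $l$, which we call the short-distance couplings. In SUSY-QCD these corrections are the gluino and squark loops and the counterterms of the Yukawa couplings and mixing angle, given in eqs.~(17)--(35) of~\cite{Kraml}. Only the ratio $k/l$ will matter. It is ultraviolet finite, since the divergence of the remaining graphs is a factor common to $k$ and $l$ (Section~3.3).

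\subsection{Kinematics}

The squark, top and chargino masses are $M$, $m$ and $\mx$, with $M>m+\mx$. We use the narrow-width approximation for the squark and the top. In the squark rest frame the top has energy $E=m\cosh\zeta$, momentum $p=m\sinh\zeta$ and helicity $h/2$, with $h=\pm1$. The polarization is $\Pol_t=\langle h\rangle$, summed over all gluon radiation.

The system recoiling against the top has squared mass $W=M^2+m^2-2ME$. Its rapidity relative to the top is
\begin{equation}
 Y=\zeta+\frac12\ln\frac{M-me^{-\zeta}}{M-me^{\zeta}},\qquad
 \coth Y=\frac{ME-m^2}{Mp}.
 \label{Y}
\end{equation}
A subscript 0 on $E,p,\zeta,Y$ denotes the value in the two-body decay. We define
\begin{equation}
 E_0=\frac{M^2+m^2-\mx^2}{2M},\qquad T=E_0-m,\qquad \delta=E_0-E .
\end{equation}
The kinematic factors of~\cite{BGKK} are $f_1=\tanh Y_0$ and $f_2=1/\cosh Y_0$. Note that $m\mx\sinh Y_0=Mp_0$ and $m\mx\cosh Y_0=ME_0-m^2$.

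\section{Top polarization in the squark rest frame}

\subsection{Tree level}

Let $u$ be the four-velocity of the squark. The spin vector and the spin projector of the top are
\begin{equation}
 s=\frac{E\,p_t-m^2u}{mp},\qquad
 \Pi_h=\tfrac12(\slashed p_t+m)(1+h\gamma_5\slashed s).
 \label{spin}
\end{equation}
After the sum over the chargino spin, the squared amplitude is $g^2\,{\rm Tr}[\Pi_hX]$, with
\begin{equation}
 X=\tfrac12(c_+-c_-\gamma_5)\slashed p_\chi-\mx\,(lk^*P_R+kl^*P_L).
\end{equation}
The trace equals
\begin{equation}
 c_+\,p_t\!\cdot\!p_\chi-c_0\,m\mx+h\,c_-m\,s\!\cdot\!p_\chi=N(1+h\Pol_0),
 \label{born}
\end{equation}
where $N=m\mx(c_+\cosh Y_0-c_0)$. The tree-level polarization $\Pol_0$ and the quantity $\tau$ of eq.~(\ref{main}) are
\begin{equation}
 \Pol_0=\frac{f_1c_-}{c_+-f_2c_0},\qquad \tau=\frac{c_0-f_2c_+}{c_+-f_2c_0}.
\end{equation}
From $f_1^2+f_2^2=1$ and $c_-^2+c_0^2\le c_+^2$ one finds
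\begin{equation}
 \Pol_0^2+\tau^2\le1,\qquad \frac{Mc_+}{N}=\frac{1+f_2\tau}{f_1p_0}.
 \label{disc}
\end{equation}
For real couplings the inequality is saturated.

\subsection{Real gluon emission}

Let the gluon have momentum $q$ and energy $\omega$, and put $y=p_t\cdot q$. Up to the colour and coupling factor, emission from the squark and from the top replaces the top spinor $\bar u_t$ by
\begin{equation}
 \bar u_t\Big(j\cdot\epsilon^*+\frac{\slashed\epsilon^*\slashed q}{2y}\Big),\qquad
 j=\frac{p_t}{y}-\frac u\omega .
\end{equation}
Since $j\cdot q=0$, the sum over gluon polarizations turns $\Pi_h$ into
\begin{equation}
 S\,\Pi_h-\frac{[\slashed q\slashed j,\Pi_h]}{2y}
 -\frac{\slashed q\gamma^\mu\Pi_h\gamma_\mu\slashed q}{4y^2},\qquad
 S=-j^2=\frac{2E}{\omega y}-\frac{m^2}{y^2}-\frac1{\omega^2}.
\end{equation}
The scalar part of $\Pi_h$ is multiplied by $S$. The tensor part remains a tensor and has zero trace with $X$. The vector and axial-vector parts both undergo the linear map
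\begin{equation}
 L(v)=S\,v-\frac{(j\cdot v)\,q-(q\cdot v)\,j}{y}+\frac{(q\cdot v)\,q}{y^2}.
\end{equation}
By eq.~(\ref{spin}), we need only $p_\chi\cdot L(p_t)$ and $p_\chi\cdot L(u)$. The scalar products are
\begin{align}
 &y=M(\omega-\delta),\qquad p_\chi\cdot q=M\delta,\qquad p_\chi\cdot u=M-E-\omega,\nonumber\\
 &p_\chi\cdot p_t=ME_0-m^2-M\omega,\qquad j\cdot p_\chi=M\,j\cdot u-j\cdot p_t,\nonumber\\
 &j\cdot p_t=\frac{m^2}{y}-\frac E\omega,\qquad j\cdot u=\frac Ey-\frac1\omega .
\end{align}
They give
\begin{equation}
 p_\chi\!\cdot\! L(p_t)=S\,(ME_0-m^2)+\frac{M\delta}{y},\qquad
 p_\chi\!\cdot\! L(u)=S\,(M-E)+\frac{M\delta\,\omega}{y^2}.
\end{equation}
The trace in eq.~(\ref{born}) is thus replaced by $4\pi\alpha_sC_F\,{\cal R}_h$, with
\begin{equation}
 {\cal R}_h=NS+c_+\frac{M\delta}{y}
 +h\,c_-\frac Mp\Big[(EE_0-m^2)\,S+\delta\Big(\frac Ey-\frac{m^2\omega}{y^2}\Big)\Big].
 \label{real}
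\end{equation}
The terms independent of $h$ reproduce the structure of the unpolarized result, eq.~(36) of~\cite{Kraml}.

The ratio of the three-body to the two-body phase space is $M\,dE\,d\omega/(8\pi^2p_0)$. At fixed $E$ we use the variable $x=y/\omega$, which runs from $me^{-\zeta}$ to $me^\zeta$. Then $\omega=M\delta/(M-x)$ and $d\omega=\omega^2dx/(M\delta)$, so that
\begin{equation}
 \int\! S\,d\omega=\frac{4(E\zeta-p)}{M\delta},\qquad
 \int\!\frac{d\omega}{y}=\frac{2Y}{M},\qquad
 \int\!\frac{\omega\,d\omega}{y^2}=\frac{2p}{Mm^2}+\frac{2Y}{M^2}.
\end{equation}
For $m<E<E_0$, the spectrum of tops of given helicity is therefore
\begin{equation}
 \frac1\Gamma\frac{d\Gamma_h}{dE}=\frac{a_s}{2}\,\big(\rho_++h\,\Pol_0\,\rho_-\big),
 \label{spec}
\end{equation}
with
\begin{align}
 \rho_+&=\frac{4(E\zeta-p)}{p_0\,\delta}+\frac{1+f_2\tau}{f_1}\,\frac{2\delta\,Y}{p_0^2},\\
 \rho_-&=\frac{4(E\zeta-p)}{p_0\,\delta}\,\frac{EE_0-m^2}{p\,p_0}
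        +\frac{2\delta\,(Y\coth Y-1)}{p_0^2}.
 \label{rhom}
\end{align}
The function $\rho_-$ is non-negative and independent of the couplings.

\subsection{Virtual gluon exchange}

We regulate the infrared divergence with a small gluon mass. The gluonic wave-function factors are the same for both chiralities. The vertex graph is given in eqs.~(15) and (16) of~\cite{Kraml}. Together they produce the replacement
\begin{equation}
 k\to(1+a_sF)\,k+a_sG\,l,\qquad l\to(1+a_sF)\,l+a_sG\,k .
\end{equation}
All divergences are in $F$, which drops out of the polarization. The coefficient $G$ is $m\mx$ times the three-point function $C_2$ of that reference. In Feynman parameters,
\begin{equation}
 G=m\mx\int_0^1\frac{t\,dt}{(Mu-t\,p_\chi)^2}
  =\frac{m}{\mx}\Big[\frac{M-E_0}{p_0}\,\zeta_0-\ln\frac Mm\Big].
 \label{G}
\end{equation}
The last step follows by partial fractions, since the denominator is the product of the two factors $M-t(M-E_0\pm p_0)$. The substitution $x=(1-t)\mx/m$ shows that
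\begin{equation}
 0<G=\int_0^{\mx/m}\frac{(1-xm/\mx)\,dx}{1+2x\cosh Y_0+x^2}<\frac{Y_0}{\sinh Y_0}.
 \label{Gbound}
\end{equation}

The terms with $G$ shift $c_+$ by $2a_sGc_0$ and $c_0$ by $2a_sGc_+$, and leave $c_-$ unchanged. Hence $N\to N(1+2a_sG\tau)$, and the polarization changes by $-2a_sG\tau\Pol_0$.

\subsection{The NLO polarization}

The part $SN(1+h\Pol_0)$ of eq.~(\ref{real}) multiplies both tree-level helicity rates by the same factor. Like $F$, it cancels in $\Pol_t$ before the regulator is removed. The remainder is ${\cal O}(1/\omega)$ for soft gluons, against a measure $\omega\,d\omega$, so it needs no regulator. Thus
\begin{equation}
 \Pol_t=\Pol_0\Big[1-2a_sG\tau-a_s\int_m^{E_0}(\rho_+-\rho_-)\,dE\Big].
 \label{Pint}
\end{equation}
This is eq.~(\ref{main}), with
\begin{equation}
 \Phi=\frac{J_1\coth Y_0-J_2-J_3}{p_0^2},\qquad
 \Psi=\frac{J_1}{p_0^2\sinh Y_0}+2G .
 \label{PhiPsi}
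\end{equation}
The three positive integrals, taken over $m<E<E_0$, are
\begin{align}
 J_1&=2\int\delta\,Y\,dE,\qquad J_2=2\int\delta\,(Y\coth Y-1)\,dE,\nonumber\\
 J_3&=4\int\frac{(E\zeta-p)(EE_0-m^2-pp_0)}{p\,\delta}\,dE\nonumber\\
    &=4m^2\int_0^{\zeta_0}(\zeta\cosh\zeta-\sinh\zeta)\,
      \frac{\sinh\frac12(\zeta_0-\zeta)}{\sinh\frac12(\zeta_0+\zeta)}\,d\zeta .
 \label{Jdef}
\end{align}
As shown in the Appendix,
\begin{align}
 J_1={}&\frac{M^2+2m^2-2\mx^2}{4}\,\zeta_0+\frac{\mx^4}{4M^2}\,Y_0
       -\frac{5M^2+m^2-3\mx^2}{8M}\,p_0,\label{J1}\\
 J_2={}&\Big(E_0+\frac{2m^2}{M}\Big)p_0Y_0-\frac{9M^2-10Mm+13m^2-7\mx^2}{8M}\,T\nonumber\\
      &-\frac{(M^2-m^2)(M^2+5m^2-2\mx^2)}{4M^2}\ln\frac{M-m}{\mx}
       -m^2\Big(\frac12+\frac{E_0}{M}\Big)\Lambda,\label{J2}\\
 J_3={}&4E_0p_0(Z-\zeta_0)+4p_0^2\Big[\ln\frac{2(E_0+m)}{m}-2-\frac{\zeta_0^2}{2}\Big]+8E_0T,\label{J3}
\end{align}
where
\begin{align}
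 \Lambda&=\zeta_0^2+\Li\Big(\frac{E_0+p_0}{M}\Big)+\Li\Big(\frac{E_0-p_0}{M}\Big)-2\,\Li\Big(\frac mM\Big),\\
 Z&=\frac{\zeta_0^2}{2}+2\zeta_0\ln(1-e^{-2\zeta_0})+2\,\Li(e^{-\zeta_0})-2\,\Li(e^{-2\zeta_0}).
\end{align}

The spectrum (\ref{spec}) and the two helicity fractions $(1\pm\Pol_t)/2$ fix the NLO average of any function $O(E,h)$ that is Lipschitz continuous at $E_0$:
\begin{align}
 \langle O\rangle=\frac12\sum_h\Big\{&(1+h\Pol_t)\,O(E_0,h)\nonumber\\
 &+a_s\int_m^{E_0}(\rho_++h\Pol_0\rho_-)\,\big[O(E,h)-O(E_0,h)\big]\,dE\Big\}.
 \label{avg}
\end{align}

\subsection{Accessible range and limiting cases}

We first show that
\begin{equation}
 0<\Phi<\frac{E_0-m}{E_0+m}.
 \label{Phibound}
\end{equation}
Take real couplings with $c_0=f_2c_+$ and $c_-=f_1c_+$, so that $\Pol_0=1$ and $\tau=0$. Then $\Phi=\int(\rho_+-\rho_-)\,dE$. By eq.~(\ref{spec}) the integrand is proportional to the rate for $h=-1$, so it is non-negative. It is strictly positive near $E=m$, where $\rho_+$ is of order $\zeta$ and $\rho_-$ of order $\zeta^2$. This proves the lower bound. For the upper bound, write
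\begin{equation}
 p_0^2\,\Phi=2\int\delta\,\big[1-Y(\coth Y-\coth Y_0)\big]\,dE-J_3 .
 \label{Phiint}
\end{equation}
Since $Y\le Y_0$, the bracket lies between 0 and 1. Hence $\Phi<T^2/p_0^2$, as claimed.

Equations (\ref{main}) and (\ref{disc}) and the Cauchy--Schwarz inequality give $|\Pol_t|\le[(1-a_s\Phi)^2+a_s^2\Psi^2]^{1/2}$. To first order in $a_s$ this value is reached at $\Pol_0=\pm1$, $\tau=0$. By continuity, the accessible range at given masses is
\begin{equation}
 -\Pol_{\max}\le\Pol_t\le\Pol_{\max},\qquad \Pol_{\max}=1-a_s\Phi+{\cal O}(\alpha_s^2).
 \label{range}
\end{equation}
Since $k$ and $l$ were arbitrary, neither mixing angles nor CP phases nor loops of other heavy particles can enlarge this range.

For a {\bf heavy squark}, $E_0/m\to\infty$, the bracket in eq.~(\ref{Phiint}) tends to 1 at fixed $E/E_0$. The last integrand in eq.~(\ref{Jdef}) is at most $\frac12\zeta e^{\zeta}\cdot e^{-\zeta}$, so $J_3\le m^2\zeta_0^2$. Dominated convergence then gives $\Phi\to1$. The fraction of tops with the disfavoured helicity tends to $\alpha_sC_F/4\pi$. This is the known helicity flip that survives the massless limit~\cite{LN,FS}, and it checks the normalization of our result.

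For a {\bf chiral coupling}, $k=0$ or $l=0$, we have $\tau=-f_2$ and
\begin{equation}
 |\Pol_t|=f_1\big[1-a_s(\Phi-f_2\Psi)\big].
 \label{chiral}
\end{equation}

For a pure {\bf wino}, $k$ vanishes at tree level. It is then generated only by the gluino vertex graph, eq.~(18) of~\cite{Kraml}. For real parameters and $m_b=0$ that equation gives $k/l=a_s\varepsilon$, with
\begin{align}
 \varepsilon=\frac{V_{11}}{U_{11}}\sum_{n=1}^2R^{\tilde t}_{n1}\Big[&R^{\tilde t}_{n1}\,m\,m_{\tilde g}\,(C_0+C_1+C_2)\nonumber\\
 &+R^{\tilde t}_{n2}\,(B_0+m_{\tilde g}^2C_0+M^2C_1+m^2C_2)\Big].
\end{align}
The loop functions are $B_0(\mx^2,m_{\tilde t_n}^2,0)$ and $C_i(M^2,\mx^2,m^2;m_{\tilde g}^2,0,m_{\tilde t_n}^2)$ in the convention of~\cite{Denner}. The divergence of $B_0$ cancels in the sum over $n$. The tree-level prediction $\Pol_t=-f_1$ of~\cite{BGKK} thus becomes, in full SUSY-QCD,
\begin{equation}
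 \Pol_t=-f_1\big[1-a_s\Phi+a_sf_2\,(\Psi+2\,{\rm Re}\,\varepsilon)\big].
\end{equation}
The factor $R^{\tilde b}_{i1}$ has cancelled in $k/l$. At fixed masses and stop parameters, the wino prediction therefore remains independent of the sbottom mixing angle.

\subsection{An optimal bound on the correction}

We now prove that the NLO expression (\ref{main}) satisfies
\begin{equation}
 |\Pol_t-\Pol_0|<a_s
 \label{bound}
\end{equation}
for all masses and couplings. The constant cannot be lowered, because $\Phi\to1$ for a heavy squark and $\Pol_0=1$, $\tau=0$ is allowed.

The case $\Pol_0=0$ is trivial. Otherwise put $r=(1-\Pol_0^2)^{1/2}$, so that $|\tau|\le r<1$. As $\Phi$ and $\Psi$ are positive, it suffices to show that $\Phi+r\Psi<(1-r^2)^{-1/2}$. Consider the set
\begin{equation}
 {\cal K}=\big\{(\phi,\psi):\ \phi+r\psi\le(1-r^2)^{-1/2}\ \text{ for all } 0\le r<1\big\}.
\end{equation}
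It is convex, and a point stays in it when either coordinate is decreased. We first bound $\Phi+r\Psi$ using two functions of $Y_0$ alone. We then show that these define a point of ${\cal K}$.

\paragraph{Reduction to one variable.}
Let $z=(E-m)/T$. Dropping $J_3$ and using eq.~(\ref{Gbound}), we have
\begin{align}
 &\Phi+r\Psi<2\tanh^2\frac{\zeta_0}{2}\int_0^1(1-z)\,H(Y)\,dz+\frac{2rY_0}{\sinh Y_0},\label{step1}\\
 &H(Y)=1-Y\coth Y+Y\,\frac{\cosh Y_0+r}{\sinh Y_0}.\nonumber
\end{align}
The function $H$ vanishes at 0 and is increasing, since $(Y\coth Y)'<1$. Next,
\begin{equation}
 \frac{\cosh Y-1}{E-m}=\frac{M}{m\sqrt W}\;\frac{M+m+\sqrt W}{M-m+\sqrt W}
\end{equation}
decreases with $W$, and so increases with $E$. Consequently $Y\le v$, where $v$ is defined by $\cosh v-1=z(\cosh Y_0-1)$. Moreover $\zeta_0\le Y_0$. The first term on the right of eq.~(\ref{step1}) is therefore at most
$$\frac{2}{\sinh^2Y_0}\int_0^{Y_0}(\cosh Y_0-\cosh v)\,H(v)\sinh v\,dv .$$
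This integral is elementary. We obtain $\Phi+r\Psi<\bar\Phi+r\bar\Psi$, with
\begin{align}
 \bar\Phi\,\sinh^3Y_0&=\sinh^3Y_0+\tfrac32Y_0\cosh Y_0+\tfrac12(5+Y_0^2)\sinh Y_0-2\sinh2Y_0,\nonumber\\
 \bar\Psi\,\sinh^3Y_0&=\tfrac32Y_0\cosh2Y_0-\tfrac34\sinh2Y_0 .
 \label{bars}
\end{align}

\paragraph{Convexity.}
Expand $\sinh^3Y_0$ and the two right-hand sides of eq.~(\ref{bars}) in powers of $Y_0$. Only odd powers $n\ge3$ occur. The coefficients of $Y_0^n/n!$ are, respectively,
\begin{equation}
 \sigma_n=\frac{3^n-3}{4},\quad
 \phi_n=\sigma_n-2^{n+1}+\frac{n^2+2n+5}{2},\quad
 \psi_n=\frac34(n-1)\,2^n .
\end{equation}
Thus $(\bar\Phi,\bar\Psi)$ is an average of the points $Q_n=(\phi_n,\psi_n)/\sigma_n$, with positive weights proportional to $\sigma_nY_0^n/n!$. It remains to check that each $Q_n$ lies in ${\cal K}$.

The convex function $(1-r^2)^{-1/2}$ lies above its tangent at $r^2=\lambda/(1+\lambda)$. Hence ${\cal K}$ contains the points
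$$\big((1-\lambda)\sqrt{1+\lambda},\ (1+\lambda)\sqrt\lambda\,\big),\qquad \lambda\ge0 .$$
For $\lambda=1,\frac45,\frac12$ these are $(0,2)$, $(0.268\ldots,1.609\ldots)$ and $(0.612\ldots,1.060\ldots)$. Their coordinates are at least as large as those of
$$Q_3=(0,2),\qquad Q_5=\big(\tfrac4{15},\tfrac85\big),\qquad Q_7=\big(\tfrac{54}{91},\tfrac{96}{91}\big),$$
respectively, so these three points belong to ${\cal K}$.

For larger $n$ we use $r\psi\le\frac12(r^2+\psi^2)$ and $1+\frac12r^2\le(1-r^2)^{-1/2}$. These show that ${\cal K}$ contains every point with $\phi\le1-\frac12\psi^2$. For $Q_n$ this condition reads
\begin{equation}
 2-\frac{n^2+2n+5}{2^{n+1}}\ \ge\ \frac98\,\frac{(n-1)^2\,2^n}{3^n-3}.
\end{equation}
At $n=9$ the two sides are $1.898\ldots$ and $1.873\ldots$\,. For $n\ge9$ the left side increases with $n$. Under $n\to n+2$ the right side is multiplied by less than $\frac{25}{16}\cdot\frac49<1$. The condition thus holds for all odd $n\ge9$, which completes the proof of eq.~(\ref{bound}).

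\section{Effect of gluon radiation on the decay kinematics}

A positive top polarization hardens the spectrum of the decay lepton, which makes the lepton energy a polarimeter~\cite{BGHN,BGKK}. Gluon radiation softens the same spectrum. We quantify the competition through the mean energy.

We take the top decay at tree level; its own corrections factorize and are known~\cite{CJK}. In the top rest frame the lepton then has unit analyzing power at every energy. If its mean energy there is $\bar E_l$, its mean momentum is $\bar E_l/3$ times the top polarization vector. Before cuts, the mean lepton energy in the laboratory is therefore
\begin{equation}
 \langle E_l\rangle=\langle\gamma_{\tilde b}\rangle\,\frac{\bar E_l}{m}\,
 \Big(\langle E\rangle+\frac13\langle hp\rangle\Big).
\end{equation}
Only the mean Lorentz factor $\langle\gamma_{\tilde b}\rangle$ of the squark enters, because the decay is isotropic in its rest frame.

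The two averages follow from eqs.~(\ref{Pint}) and (\ref{avg}). Using $EE_0-m^2=p_0^2-E_0\delta$ and $p\coth Y=p_0/f_1-\delta$, we find
\begin{align}
 \langle E\rangle&=E_0-a_s\Big[\frac{J_4}{p_0}+\frac{1+f_2\tau}{f_1}\,\frac{J_6}{p_0^2}\Big],\\
 \langle hp\rangle&=\Pol_0\,p_0\Big[1-a_s\Big(\frac{E_0J_4+J_5+J_6}{p_0^3}+\tau\Psi\Big)\Big],
\end{align}
where
\begin{align}
 J_4&=4\int(E\zeta-p)\,dE=(2E_0^2+m^2)\,\zeta_0-3E_0p_0,\nonumber\\
 J_5&=2\int\delta\,p\,dE=\tfrac13p_0^3-m^2(E_0\zeta_0-p_0),\nonumber\\
 J_6&=2\int\delta^2\,Y\,dE=\frac{M}{6}J_4-\frac13J_5-\frac{\mx^2}{3M}J_1 .
 \label{J456}
\end{align}
An analysis that assumes two-body kinematics for the squark decay would infer the apparent polarization
\begin{equation}
 \Pol_{\rm app}=\frac{3(\langle E\rangle-E_0)+\langle hp\rangle}{p_0}.
 \label{app}
\end{equation}
For $m\to0$ at fixed $M$ and $\mx$, we have $J_4/p_0^2=2\zeta_0+{\cal O}(1)$ and $J_6/p_0^3=\frac23\zeta_0+{\cal O}(1)$. Hence
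\begin{equation}
 \Pol_{\rm app}-\Pol_0=-\frac83\,a_s\,(3+\Pol_0)\ln\frac{2E_0}{m}+{\cal O}(a_s).
\end{equation}
The logarithm is the familiar collinear energy loss of a fast quark. No bound like eq.~(\ref{bound}) holds for $\Pol_{\rm app}$.

\section{Boost treatment}

Let the squark move with velocity $\tanh\eta$. Consider tops that are emitted isotropically in its rest frame, with rapidity $\zeta$ and purely longitudinal polarization. Their mean helicity in the laboratory is reduced by the average cosine of the Wigner angle. Written in rapidities, eq.~(32) of~\cite{AGS} gives this factor as
\begin{equation}
 I(\zeta,\eta)=
 \begin{cases}
  1-\dfrac{\eta\coth\eta-1}{\sinh^2\zeta}, & \eta\le\zeta,\\[3mm]
  \coth\eta\,\Big(\coth\zeta-\dfrac{\zeta}{\sinh^2\zeta}\Big), & \eta\ge\zeta .
 \end{cases}
 \label{I}
\end{equation}
Once the gluon and the chargino are integrated over, rotational invariance ensures that the tops of each energy $E$ form such an ensemble. The laboratory polarization is therefore $\langle hI\rangle$, and eq.~(\ref{avg}) gives
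\begin{align}
 \widehat\Pol_t(\eta)&=I(\zeta_0,\eta)\,\Pol_t-a_s\,\Pol_0\,\Xi(\eta),\label{lab}\\
 \Xi(\eta)&=\int_m^{E_0}\rho_-\,\big[I(\zeta_0,\eta)-I(\zeta,\eta)\big]\,dE .
\end{align}
Inserting the NLO polarization into the tree-level dilution formula thus misses a term. It arises because tops that have radiated are slower and suffer a larger Wigner rotation.

The function $\Xi$ is independent of the couplings. For every boost it obeys
\begin{equation}
 0\le\Xi(\eta)\le\frac{3\zeta_0^2+\zeta_0}{\sinh\zeta_0}.
 \label{Xibound}
\end{equation}
To see this, note that $I$ is continuous and that on both branches
$$0\le\partial_\zeta I\le\frac{2(\zeta\coth\zeta-1)\cosh\zeta}{\sinh^3\zeta}\le\frac{\cosh\zeta}{\sinh^2\zeta}.$$
Hence $0\le I(\zeta_0,\eta)-I(\zeta,\eta)\le m/p-m/p_0$, which gives
$$0\le\Xi\le\frac{m}{p_0}\int_0^{\zeta_0}\rho_-\,(p_0-p)\,d\zeta .$$
The first term of eq.~(\ref{rhom}) contributes at most $4\zeta$ to the last integrand. This follows from $EE_0-m^2\le p_0^2$, $(p_0-p)/\delta\le\coth\zeta$ and $(\zeta\coth\zeta-1)\coth\zeta\le\zeta$. The second term contributes at most $2\delta Y/p_0\le2\zeta+1$, since $Y-\zeta\le p/\sqrt W$, $W\ge2M\delta$ and $\delta\le\min(p_0,M/2)$. Integration yields eq.~(\ref{Xibound}). The estimate is crude, but it shows that $\Xi$ vanishes for a heavy squark. The laboratory polarization is therefore also free of growing mass logarithms.

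The net polarization of~\cite{BGKK} follows by averaging eq.~(\ref{lab}) over the squark boosts and over the indistinguishable channels, weighted by their NLO rates.

\section{Numerical analysis}

Table~\ref{tab} lists values obtained by direct evaluation of the closed expressions above. The first two columns correspond, after rounding, to the masses of the benchmark points {\tt bm-1} and {\tt bm-5} of~\cite{BGKK}. The third represents a heavier sbottom.

\begin{table}[h]\centering
\begin{tabular}{|l|r|r|r|}
\hline
$M$ [GeV] & 650 & 650 & 1500\\
$\mx$ [GeV] & 352 & 144 & 300\\
\hline
$\Phi$ & 0.090 & 0.176 & 0.449\\
$\Psi$ & 0.731 & 0.286 & 0.209\\
$\Pol_{\max}$ & 0.998 & 0.996 & 0.990\\
\hline
$|\Pol_0|=f_1$ & 0.891 & 0.991 & 0.999\\
$|\Pol_t|$ & 0.896 & 0.988 & 0.989\\
$\Pol_{\rm app}$ for $l=0$ & $+0.875$ & $+0.937$ & $+0.813$\\
$\Pol_{\rm app}$ for $k=0$ & $-0.905$ & $-1.012$ & $-1.081$\\
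\hline
\end{tabular}
\caption{NLO coefficients and polarizations for $m=173.2$~GeV and $\alpha_s=0.108$. The last four rows refer to chiral short-distance couplings, eqs.~(\ref{chiral}) and (\ref{app}).\label{tab}}
\end{table}

The correction to $|\Pol_t|$ can have either sign. In the first column the chirality-mixing term $G$ outweighs the helicity flip, and the polarization increases. In the other two it decreases. The massless value $\Phi=1$ is approached slowly: even for a 1.5~TeV sbottom it overestimates the flip by more than a factor of two.

The apparent polarization moves much further. For the heavy sbottom with $l=0$, a true value of $0.99$ would be read as $0.81$. For $k=0$ the inferred value can lie below $-1$. Parton showers describe the logarithmic part of this shift, while eq.~(\ref{app}) gives its complete ${\cal O}(\alpha_s)$ value from the squark decay.

\section{Conclusions}

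We have extended the tree-level formula for the top polarization in sbottom and stop decays to NLO, in closed form and with the full dependence on masses and couplings. The range $[-1,1]$ shrinks to $|\Pol_t|\le1-a_s\Phi$, whatever the short-distance dynamics. The prediction for a wino remains independent of the sbottom mixing. The relation between the rest frame and the laboratory acquires an additional term of definite sign.

For given short-distance couplings, the rest-frame correction is always smaller than $2\alpha_s/3\pi$, and this bound is optimal. Any larger ${\cal O}(\alpha_s)$ effect must therefore come from the ratio $k/l$ itself, for example through the renormalization of the bottom Yukawa coupling. The lepton energy is much more sensitive to radiation than the polarization it is meant to measure.

These results hold at ${\cal O}(\alpha_s)$, in the narrow-width approximation and before cuts. Electroweak radiation and two-loop terms are not included.

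\appendix
\section{Evaluation of the integrals}

We use $dE=p\,d\zeta$, $W=\mx^2+2M\delta$ and, from eq.~(\ref{Y}),
\begin{equation}
 \frac{dY}{d\zeta}=\frac{M(M-E)}{W}=\frac12+\frac{M^2-m^2}{2W}.
 \label{dY}
\end{equation}
All $\zeta$ integrals run from 0 to $\zeta_0$. The integrals $J_4$ and $J_5$ are elementary, as are
$$\int\!\delta\,d\zeta=E_0\zeta_0-p_0,\qquad \int\!\delta^2d\zeta=\frac{J_4}{2},\qquad \int\!\delta^3d\zeta=\frac{E_0J_4}{2}-J_5 .$$

\paragraph{$J_1$ and $J_6$.}
Integration by parts gives $J_1=\int\delta^2dY$ and $J_6=\frac23\int\delta^3dY$. We insert eq.~(\ref{dY}) and apply $2M\delta/W=1-\mx^2/W$, twice for $J_1$ and once for $J_6$:
\begin{align*}
 J_1&=\frac{J_4}{4}+(M^2-m^2)\Big[\frac{E_0\zeta_0-p_0}{4M}-\frac{\mx^2\zeta_0}{8M^2}\Big]
      +\frac{\mx^4}{4M^2}\Big(Y_0-\frac{\zeta_0}{2}\Big),\\
 J_6&=\frac13\int\delta^2\,(M-E_0+\delta)\,d\zeta-\frac{\mx^2}{3M}J_1 .
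\end{align*}
These reduce to eqs.~(\ref{J1}) and (\ref{J456}).

\paragraph{$J_2$.}
By eq.~(\ref{Y}), $J_2+T^2=\frac2M\int\delta\,(ME-m^2)\,Y\,d\zeta$. With $b=M^2+5m^2-2\mx^2$,
$$\delta\,(ME-m^2)=\frac{d}{d\zeta}\,\frac{p\,(b+W)}{4}-m^2\Big(E_0+\frac M2\Big).$$
The relation $\frac{d}{d\zeta}\Li(ce^{\pm\zeta})=\mp\ln(1-ce^{\pm\zeta})$ gives $2\int Yd\zeta=\Lambda$. Integrating the total derivative by parts, we obtain
\begin{align*}
 J_2={}&\Big(E_0+\frac{2m^2}{M}\Big)p_0Y_0-m^2\Big(\frac12+\frac{E_0}{M}\Big)\Lambda-T^2\\
 &-\frac{1}{8M^2}\int_{\mx^2}^{(M-m)^2}(b+W)\Big(1+\frac{M^2-m^2}{W}\Big)dW .
\end{align*}
With $(M-m)^2-\mx^2=2MT$ this is eq.~(\ref{J2}).

\paragraph{$J_3$.}
Put $\vartheta=\frac12(\zeta+\zeta_0)$ and $\nu=\zeta\cosh\zeta-\sinh\zeta$. Equation~(\ref{Jdef}) becomes
$$J_3=4m^2\int\nu\,(\sinh\zeta_0\coth\vartheta-\cosh\zeta_0)\,d\zeta .$$
The identities
$$\coth\vartheta=\frac{\sinh\zeta-\sinh\zeta_0}{\cosh\zeta-\cosh\zeta_0}=\frac{\cosh\zeta+\cosh\zeta_0}{\sinh\zeta+\sinh\zeta_0}$$
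imply
\begin{align*}
 \nu\coth\vartheta={}&(\zeta\cosh\zeta_0+\sinh\zeta_0)\coth\vartheta\\
 &+\zeta\,(\sinh\zeta-\sinh\zeta_0)-\cosh\zeta-\cosh\zeta_0 .
\end{align*}
From $\coth\vartheta=1+2\frac{d}{d\zeta}\ln(1-e^{-\zeta-\zeta_0})$ one finds
$$\int\coth\vartheta\,d\zeta=\ln\frac{2(E_0+m)}{m},\qquad \int\zeta\coth\vartheta\,d\zeta=Z .$$
Together with $\int\nu\,d\zeta=\zeta_0\sinh\zeta_0-2(\cosh\zeta_0-1)$, these give eq.~(\ref{J3}).

\begin{thebibliography}{99}
\bibitem{Boos} E.~Boos {\it et al.}, hep-ph/0303110.
\bibitem{Gajdosik} T.~Gajdosik, R.~M.~Godbole and S.~Kraml, hep-ph/0405167.
\bibitem{Shelton} J.~Shelton, arXiv:0811.0569.
\bibitem{Perelstein} M.~Perelstein and A.~Weiler, arXiv:0811.1024.
\bibitem{Berger} E.~L.~Berger, Q.-H.~Cao, J.-H.~Yu and H.~Zhang, arXiv:1207.1101.
\bibitem{BGHN} G.~B\'elanger, R.~M.~Godbole, L.~Hartgring and I.~Niessen, arXiv:1212.3526.
\bibitem{BGKK} G.~B\'elanger, R.~M.~Godbole, S.~Kraml and S.~Kulkarni, arXiv:1304.2987.
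\bibitem{AGS} V.~Arunprasath, R.~M.~Godbole and R.~K.~Singh, arXiv:1612.03803.
\bibitem{Kraml} S.~Kraml, H.~Eberl, A.~Bartl, W.~Majerotto and W.~Porod, hep-ph/9605412.
\bibitem{Djouadi} A.~Djouadi, W.~Hollik and C.~J\"unger, hep-ph/9609419.
\bibitem{Beenakker} W.~Beenakker, R.~H\"opker, T.~Plehn and P.~M.~Zerwas, hep-ph/9610313.
\bibitem{Horsky} R.~Horsky, M.~Kr\"amer, A.~M\"uck and P.~M.~Zerwas, arXiv:0803.2603.
\bibitem{BS} R.~Boughezal and M.~Schulze, arXiv:1212.0898 and arXiv:1309.2316.
\bibitem{KPT} J.~G.~K\"orner, A.~Pilaftsis and M.~M.~Tung, hep-ph/9311332.
\bibitem{LN} T.~D.~Lee and M.~Nauenberg, Phys.\ Rev.\ {\bf 133} (1964) B1549.
\bibitem{FS} B.~Falk and L.~M.~Sehgal, Phys.\ Lett.\ B {\bf 325} (1994) 509.
\bibitem{Denner} A.~Denner, Fortschr.\ Phys.\ {\bf 41} (1993) 307.
\bibitem{CJK} A.~Czarnecki, M.~Je\.zabek and J.~H.~K\"uhn, Nucl.\ Phys.\ B {\bf 351} (1991) 70.
\end{thebibliography}

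\end{document}
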